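\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title{Extending $p$-divisible groups over singular base rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a $p$-adic field of ramification degree $e$, and let $R$ be a
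noetherian flat $\cO_K$-algebra with excellent normal special fiber. We prove
that Raynaud's theorem on extending $p$-divisible groups holds over $R$ if
$e<p-1$, with no further condition on the singularities. For $e=p-1$ we prove
it when the special fiber is regular in codimension $\leq 3$, and show that
$3$ cannot be replaced by $2$. For $e\geq p$ it fails over every such $R$
which is $p$-adically complete with special fiber of positive dimension. The
positive results apply to rings over which purity for $p$-divisible groups is
false.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:1}

Fix a prime $p$, possibly $2$, and a perfect field $k$ of characteristic $p$.
We write $K$ for a totally ramified extension of $W(k)[\frac1p]$ of finite
degree $e$, and $\varpi$ for a uniformizer of its ring of integers $\cO_K$.
Our starting point is the following result of Raynaud.

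\begin{thm} \label{thm:raynaud} \emph{(\cite[Proposition 2.3.1]{Ra})}
Let $\cO$ be a discrete valuation ring of mixed characteristic $(0,p)$. A
$p$-divisible group $G$ over $\cO[\frac1p]$ extends to $\cO$ as soon as every
$G[p^n]$ extends to a finite flat group scheme over $\cO$.
\end{thm}

We say that a $p$-torsion free ring $R$ has the \textit{Raynaud property} if
a $p$-divisible group $G$ over $R[\frac1p]$ extends to a $p$-divisible group
over $R$ whenever every $G[p^n]$ extends to a finite locally free group scheme
over $R$. No compatibility between these extensions is assumed.

Moon \cite[Theorem 1.2]{Mo} proved this property for certain formally smooth
$\cO_K$-algebras when $e<p-1$, and disproved it for $\cO_K[\![s]\!]$ when
$e\geq p$. The strongest later result that we know is due to Gabber and Vasiu
\cite[Corollary 1]{GV}, building on the two-dimensional case of Vasiu and Zink
\cite{VZ}. It gives the Raynaud property for regular rings whose local rings
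of residue characteristic $p$ satisfy
\begin{equation} \label{eq:GV}
p\notin (x_1^p,\ldots,x_d^p)+(x_1,\ldots,x_d)^{2p-2},
\end{equation}
where $x_1,\ldots,x_d$ is a regular system of parameters. This covers regular
special fibers with $e\leq p-1$. They deduce it from \textit{purity}: over
these rings, a $p$-divisible group which extends in codimension $1$ extends
everywhere.

In this paper, we show that the Raynaud property holds far beyond the range of
purity, and without regularity of $R$.

\begin{thm} \label{thm:main}
Let $R$ be a noetherian flat $\cO_K$-algebra. Assume one of the following.
\begin{enumerate}
\item[(1)] $e<p-1$, and $R/\varpi$ is reduced and regular in codimension
$\leq 1$ (for instance, normal).
\item[(2)] $e=p-1$, and $R/\varpi$ is excellent, normal, and regular in
codimension $\leq 3$.
\end{enumerate}
Then $R$ has the Raynaud property, and the extensions are unique up to unique
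isomorphism.
\end{thm}

The ring $R$ need not be Cohen--Macaulay, and the multiplicities of its
special fiber are not bounded. Purity can fail for it even when it is regular
(Example \ref{ex:purity}). Both codimensions and the range of $e$ are optimal:

\begin{thm} \label{thm:sharp}
\begin{enumerate}
\item[(1)] For any $e$, there is a complete regular local flat $\cO_K$-algebra
with reduced special fiber which does not have the Raynaud property.
\item[(2)] For $e=p-1$, there is such an algebra whose special fiber is normal
and regular in codimension $\leq 2$.
\item[(3)] For $e\geq p$, no $p$-adically complete noetherian flat
$\cO_K$-algebra with reduced special fiber of positive dimension has the
Raynaud property.
\end{enumerate}
\end{thm}

Part (1) is included for completeness; two-dimensional examples of this kind
go back to \cite[Theorem 28]{VZ} (see also \cite[Section 1]{GV}). Part (3)
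globalizes the counterexample in \cite{Mo}. The obstruction in part (2) is of
a different nature, and for isolated singularities we determine it exactly.

\begin{thm} \label{thm:four}
Assume $e=p-1$ and that $k$ is algebraically closed. Let
$R=\cO_K[\![x_1,\ldots,x_4]\!]/(\varpi-\tilde f)$, where
$\tilde f\in W(k)[\![x_1,\ldots,x_4]\!]$ has no constant term and has nonzero
reduction $f$ modulo $p$. Suppose that $R/\varpi$ is regular away from its
closed point $\fm$. Then $R$ has the Raynaud property if and only if Frobenius
fixes no nonzero element of $H^3_{\fm}(R/\varpi)$.

In particular, if $f$ is a quartic form defining a smooth K3 surface, then $R$
has the Raynaud property if and only if this surface is not ordinary.
\end{thm}

The positive results are proved with Dieudonn\'e theory over a perfectoid big
Cohen--Macaulay algebra. The idea of turning questions on finite flat group
schemes into depth estimates for Dieudonn\'e modules over perfectoid rings is
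taken from \v{C}esnavi\v{c}ius and Scholze \cite{CS}. For $e<p-1$ we obtain a
more precise result in Section \ref{sec:3}: the only obstructions to extending
$G$ lie in codimension $2$. We do not classify the singular two-dimensional
local rings at which such obstructions occur.

\section{Finite Flat Models and Breuil-Kisin Classification} \label{sec:2}

A \textit{finite flat group} means a commutative finite locally free group
scheme killed by a power of $p$. For such groups, being a closed immersion, an
isomorphism, or a short exact complex is an open condition on the base which
can be tested on fibers. The subscript $\eta$ denotes the generic fiber,
obtained by inverting $p$. A \textit{model} of a finite \'etale group $N$ is a
finite flat group $H$ with an identification $H_\eta=N$, and a \textit{map of
models} is a homomorphism inducing the identity of $N$. Closures are scheme
theoretic; they commute with flat base change.

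Call a noetherian $p$-torsion free ring $R$ \textit{$p$-normal} if $R_\fp$ is
a discrete valuation ring for every associated prime $\fp$ of $R/p$. We denote
the finite set of these primes by $\Sigma_R$. Noetherian normal domains of
characteristic $0$ are $p$-normal. So are noetherian flat $\cO_K$-algebras
with reduced special fiber, and for these $\varpi$ is a uniformizer of each
$R_\fp$.

\begin{lem} \label{lem:hom}
Let $R$ be $p$-normal. A homomorphism between the generic fibers of finite
flat groups over $R$ extends to $R$ if it extends to $R_\fp$ for all
$\fp\in\Sigma_R$. The generic fiber functor is fully faithful on $p$-divisible
groups over $R$.
\end{lem}

\begin{proof}
The associated primes of $R/p^n$ are those of $R/p$, so an element of
$R[\frac1p]$ which lies in every $R_\fp$ lies in $R$. This gives the first
assertion. The second follows from the first and \cite[Theorem 4]{Ta}.
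\end{proof}

In particular, the uniqueness in Theorem \ref{thm:main} holds.

Let $S$ be a $p$-torsion free local ring, and let $\alpha:H_1\to H_2$ be a
homomorphism of finite flat groups over $S$ such that the image $N$ of
$\alpha_\eta$ has constant order $\rho$. We write $J(\alpha)\subset S$ for the
ideal of $\rho\times\rho$ minors of $\alpha^*:\cO(H_2)\to\cO(H_1)$. It
contains a power of $p$.

\begin{lem} \label{lem:minors}
If $J(\alpha)$ is principal, then the closure of $N$ in $H_2$ is flat. The
converse holds when $\alpha_\eta$ is a closed immersion.
\end{lem}

\begin{proof}
The affine ring of the closure is the image of $\alpha^*$. If $J(\alpha)$ is
principal, it is generated by one minor, and by Cramer's rule the
corresponding $\rho$ columns form a basis of the image. Conversely, if the
image is free and $\cO(H_1)$ has rank $\rho$, then $J(\alpha)$ is generated by
the determinant of the inclusion of the image in $\cO(H_1)$.
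\end{proof}

We will combine this with the elementary fact that a principal ideal
containing a regular sequence of length $2$ is the unit ideal. The
construction of $G$ in the next lemma is that of the Raynaud--Gabber example
(cf.\ \cite[Section 5]{VZ}). Recall that Zariski locally, every finite flat
group embeds in a $p$-divisible group \cite[Th\'eor\`eme 3.1.1]{BBM}.

\begin{lem} \label{lem:isogeny}
Let $R$ be $p$-normal, $\Gamma$ a $p$-divisible group over $R$,
$H\subset\Gamma$ a finite flat subgroup, and $N\subset H_\eta$ a finite
\'etale subgroup. Put $G=\Gamma_\eta/N$.
\begin{enumerate}
\item[(1)] $G$ extends to $R$ if and only if the closure $\overline N$ of $N$
in $H$ is flat.
\item[(2)] Suppose that $pH=0$, and that there is a complex of finite flat
groups $H'\xrightarrow{\alpha}H\xrightarrow{\beta}H''$ with short exact
generic fiber and $\alpha(H'_\eta)=N$. Then every $G[p^n]$ has a model over
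$R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\overline N$ is flat, take $\Gamma/\overline N$. Conversely, suppose
that $G$ extends. There are isogenies $\Gamma_\eta\to G$ and
$G\to\Gamma_\eta$, the first with kernel $N$, whose composites are a power of
$p$. They extend by Lemma \ref{lem:hom}, and the extensions are isogenies. The
kernel of the first is finite flat with generic fiber $N$, so it equals
$\overline N$.

(2) For $n\geq1$ let
$\Gamma_n=\{(x,y)\in\Gamma\times H' \mid p^nx=\alpha(y)\}$, an extension of
$H'$ by $\Gamma[p^n]$. The map $H\to\Gamma_n\times H''$,
$z\mapsto((z,0),-\beta(z))$, is a closed immersion. Its cokernel is finite
flat with generic fiber $p^{-n}N/N=G[p^n]$.
\end{proof}

\begin{thm} \label{thm:GV} \emph{(\cite[Theorem 1]{GV}; for $d=2$,
\cite[Theorem 3]{VZ})}
Let $S$ be a regular local ring of mixed characteristic $(0,p)$ satisfying
\eqref{eq:GV}. A $p$-divisible group over its fraction field which extends at
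every prime of height $1$ extends to $S$.
\end{thm}

Note that \eqref{eq:GV} holds if $p\notin\fm_S^p$. Since closures over a
discrete valuation ring are flat, Lemma \ref{lem:isogeny} (1) gives:

\begin{cor} \label{cor:closure}
Assume $e\leq p-1$. Let $S$ be a noetherian local flat $\cO_K$-algebra such
that $S/\varpi$ is a regular local ring. For any finite flat group $H$ over
$S$, the closure in $H$ of a finite \'etale subgroup of $H_\eta$ is flat.
\end{cor}

We next recall the classification of finite flat groups over a ring
$S=\fS/(\xi)$ in the following two settings.
\begin{itemize}
\item[(a)] $S$ is a perfectoid ring, $\fS=W(S^\flat)$ with its Frobenius
automorphism $\varphi$, and $\xi$ generates the kernel of $\theta:\fS\to S$.
This includes perfect $\mathbf{F}_p$-algebras.
\item[(b)] $\fS=W(k)[\![x_1,\ldots,x_d]\!]$ with $\varphi(x_i)=x_i^p$, and
$\xi\notin p\fS$ is a power series whose constant term generates $pW(k)$.
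\end{itemize}
For an $\fS$-module $M$, we write $\pd M\leq n$ if $M$ has a resolution of
length $\leq n$ by finite projective modules.

\begin{defn}
A \textit{torsion Kisin module} is an $\fS$-module $M$ killed by a power of
$p$, with $\pd M\leq1$, together with linear maps $F:\varphi^*M\to M$ and
$V:M\to\varphi^*M$ such that $FV=\xi$ and $VF=\xi$. Its \textit{Frobenius} is
the semilinear map $x\mapsto F(1\otimes x)$.
\end{defn}

\begin{thm} \label{thm:class}
In both settings there is an additive anti-equivalence $\fM^*$ from finite
flat groups over $S$ to torsion Kisin modules. At a closed point with residue
field $\kappa$, the module $\fM^*(H)\otimes_\fS W(\kappa)$ is the
contravariant Dieudonn\'e module of $H_\kappa$, up to a Frobenius twist.
\begin{enumerate}
\item[(a)] \emph{(\cite[Section 5.1]{ALB}; for $p>2$,
\cite[Theorem 10.12]{La2}; see also \cite[Section 4.2]{CS},
\cite[Section 1.2]{He})} In setting (a), $\fM^*$ and its quasi-inverse are
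exact and commute with base change of perfectoid rings.
\item[(b)] \emph{(\cite[Section 6]{La1}, \cite{La3}, composed with Cartier
duality)} In setting (b), $\fM^*$ commutes with base change along the maps
$\fS\to W(\bar k)[\![u]\!]$, $x_i\mapsto[\lambda_i]u$. If $d=1$, the group of
geometric points of $H_\eta$ is obtained from the \'etale $\varphi$-module
$\fM^*(H)[\frac1{x_1}]$ by Fontaine's exact functor.
\end{enumerate}
\end{thm}

Finally, we need the following theorem of Bhatt.

\begin{thm} \label{thm:bhatt} \emph{(\cite[Theorem 1.1, Corollary 5.17]{Bh})}
Let $R$ be a complete noetherian local domain of mixed characteristic $(0,p)$,
let $R^+$ be its absolute integral closure, and let $\widehat{R^+}$ be the
$p$-adic completion of $R^+$. Every system of parameters of $R$ is a regular
sequence on $\widehat{R^+}$.
\end{thm}

The ring $\widehat{R^+}$ is local, $p$-torsion free and perfectoid.

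\section{Extending $p$-divisible Groups when $e<p-1$} \label{sec:3}

We first show that short exactness can be tested in codimension $\leq2$. This
needs no assumption on ramification or depth. For complete intersections, it
also follows from purity for flat cohomology \cite{CS}.

\begin{prop} \label{prop:exact}
Let $R$ be a $p$-torsion free noetherian local ring of residue characteristic
$p$ and dimension $d\geq3$. A complex $H'\to H\to H''$ of finite flat groups
over $R$ which is short exact on the punctured spectrum is short exact.
\end{prop}

\begin{proof}
The assertion concerns the closed fiber. Replacing $R$ by the quotient of its
completion by a minimal prime of dimension $d$, we may assume that $R$ is a
complete domain of characteristic $0$. Let $B=\widehat{R^+}$ and
$\fS=W(B^\flat)$. By Theorem \ref{thm:class}, it suffices to prove that the
complex
\[
C=[\fM^*(H''_B)\to\fM^*(H_B)\to\fM^*(H'_B)],
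\]
placed in degrees $-2,-1,0$, is acyclic. It is quasi-isomorphic to a complex
of finite projective $\fS$-modules in degrees $[-3,0]$. Its support $Y$ is a
closed subset of $\Spec B^\flat$. Choose a system of parameters
$p,x_2,\ldots,x_d$ of $R$ and lifts $y_i\in\fS$ of the $x_i$. By Theorem
\ref{thm:bhatt}, the ideal $\mathfrak a=(\xi,p,y_2,\ldots,y_d)$ is generated
by a regular sequence of length $d+1$. We claim that $Y\subset V(\mathfrak a)$.

Let $\fq$ be a prime of $\fS$ containing $(p,\xi)$ but not $\mathfrak a$. Such
primes exist. The residue field $\kappa$ of $\fq$ is a perfect $B$-algebra
lying over the punctured spectrum of $R$, so $C\otimes_\fS W(\kappa)$ is
acyclic. This tensor product is also the derived one. Indeed, the map in a
two-term projective resolution of a torsion Kisin module is bijective after
inverting $p$, so it stays injective over $W(\kappa)$. Hence
$C\otimes^L_\fS\kappa=0$ and $\fq\notin Y$.

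To treat the primes not containing $\xi$, we note that
$\Spec B^\flat[\frac1\xi]$ is connected. As a multiplicative monoid,
$B^\flat[\frac1\xi]=\varprojlim_{x\mapsto x^p}B[\frac1p]$, so we must show
that an idempotent $\epsilon\in p^{-m}B$ is trivial. Choose
$a\in R^+[\frac1p]$ with $a-\epsilon\in p^mB$. Then
$a^2-a\in B\cap R^+[\frac1p]=R^+$, so $a\in R^+$, and $\epsilon$ lies in the
local ring $B$.

Suppose that $C[\frac1\xi]$ is not acyclic, and let $Q$ be its top nonzero
cohomology. Then $Q/p$ is a nonzero finitely presented
$B^\flat[\frac1\xi]$-module, and $F$ identifies it with its Frobenius
pullback. Its zeroth Fitting ideal $I$ is therefore a proper finitely
generated ideal with $I=I^{[p]}\subset I^2$. By connectedness $I=0$. Thus $Y$
contains $\Spec B^\flat[\frac1\xi]$, which is dense in $\Spec B^\flat$ because
$\xi$ is a nonzerodivisor of $B^\flat$. This contradicts $\fq\notin Y$, and
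the claim follows.

Consequently $C\cong R\Gamma_{\mathfrak a}(C)\cong
C\otimes^L_\fS R\Gamma_{\mathfrak a}(\fS)$. The right side has cohomology only
in degrees $\geq(d+1)-3>0$, so $C$ is acyclic.
\end{proof}

\begin{thm} \label{thm:codim2}
Let $R$ be a $p$-normal ring such that $R_\fp$ has absolute ramification index
$<p-1$ for all $\fp\in\Sigma_R$. Let $G$ be a $p$-divisible group over
$R[\frac1p]$ such that every $G[p^n]$ has a model over $R$. Then $G$ extends
to $R$ if and only if it extends to $R_\fq$ for every prime $\fq$ of height
$2$ containing $p$.
\end{thm}

\begin{proof}
Only sufficiency needs proof. By \cite[Corollaire 3.3.6]{Ra} and Lemma
\ref{lem:hom}, the generic fiber functor is fully faithful on finite flat
groups over $R$ and over its localizations. Let $G_n$ be the model of
$G[p^n]$. The inclusion and multiplication by $p^a$ extend to complexes
\[
G_a\to G_{a+b}\to G_b,
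\]
and we have to show that these are short exact. Otherwise, let $\fq$ be a
minimal prime of the closed locus where one of them is not short exact. Then
$p\in\fq$, and $\fq$ has height $\leq2$ by Proposition \ref{prop:exact}. By
Theorem \ref{thm:raynaud} or by the hypothesis, $G$ extends to $R_\fq$. The
truncations of this extension are the $(G_n)_{R_\fq}$ by full faithfulness. So
the complex is short exact at $\fq$, a contradiction.
\end{proof}

Together with Theorems \ref{thm:raynaud} and \ref{thm:GV}, this shows that the
hypothesis of Gabber and Vasiu is needed only in codimension $2$:

\begin{cor} \label{cor:codim2}
Let $R$ be as in Theorem \ref{thm:codim2}. If $R_\fq$ is regular and satisfies
\eqref{eq:GV} for every prime $\fq$ of height $2$ containing $p$, then $R$ has
the Raynaud property.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
For $\fq$ as in Corollary \ref{cor:codim2}, the ring $R_\fq/\varpi$ is regular.
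So $R_\fq$ is regular, $\varpi\notin\fq^2R_\fq$, and $p\notin\fq^pR_\fq$.
\end{proof}

\section{Extending $p$-divisible Groups when $e=p-1$} \label{sec:4}

In this section $e=p-1$. The extension $K(\zeta_p)/K$ is then unramified. By
Lemma \ref{lem:hom}, extensions of $p$-divisible groups descend along finite
\'etale covers, so we may and do assume $\zeta_p\in K$. We have
$(\zeta_p-1)=(\varpi)$. Let $\iota:\bZ/p\to\mu_p$ be the map
$1\mapsto\zeta_p$. It is an isomorphism on generic fibers and is zero modulo
$\varpi$.

Models are no longer unique, and there need not be suitable maps between
models of the various $G[p^n]$. We will instead work inside a single model of
$G[p^n]$, and prove that the closure of each $G[p^a]$ is flat.

We begin by describing maps of models at regular points. For a finite flat
group $H$ over a henselian local ring, let $H^m\subset H$ be its
multiplicative part, which is dual to the maximal \'etale quotient of the
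Cartier dual of $H$.

\begin{lem} \label{lem:local}
Let $S$ be a strictly henselian noetherian flat $\cO_K$-algebra such that
$S/\varpi$ is a regular local ring, and let $\alpha:H_1\to H_2$ be a map of
models over $S$. Then $\alpha$ is a closed immersion on $T=H_1^m$, we have
$H_2^m/T\cong\mu_p^r$ for some $r$, and there is a commutative diagram with
exact rows
\[
\begin{CD}
0 @>>> (\bZ/p)^r @>>> H_1/T @>>> H_2/H_2^m @>>> 0\\
@. @V{\iota^r}VV @V{\alpha}VV @| @.\\
0 @>>> \mu_p^r @>>> H_2/T @>>> H_2/H_2^m @>>> 0.
\end{CD}
\]
In particular, the kernel of $\alpha$ modulo $\varpi$ is $(\bZ/p)^r$.
\end{lem}

\begin{proof}
The map $H_1^m\to H_2^m$ of diagonalizable groups is generically injective,
hence a closed immersion. Dividing by $T$, we may assume $H_1^m=0$.

Let $\cO$ be the quotient of $S$ by lifts of a regular system of parameters of
$S/\varpi$. It is a strictly henselian discrete valuation ring with
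uniformizer $\varpi$. By \cite[Propositions 3.2.1 and 3.3.2]{Ra}, a map of
models over $\cO$ of a simple group is either an isomorphism, or has \'etale
source and multiplicative target.

Let $N$ be the closure of $(H_{2,\cO}^m)_\eta$ in $H_{1,\cO}$. Filter it by
the closures of a composition series of $N_\eta$. The graded pieces are models
of $\mu_{p,\eta}$, and are not multiplicative since $H_1^m=0$. So $N$ is
\'etale, hence constant. As $\zeta_{p^2}\notin\cO$, it follows that
$H_2^m\cong\mu_p^r$. The map $\iota^r:(\bZ/p)^r\to H_2$ lifts to $H_1$,
because $H_1(S)=H_1(S[\frac1p])$. Over $\cO$ the lift is an isomorphism onto
$N$, so it is a closed immersion over $S$.

Finally, $H_1/(\bZ/p)^r\to H_2/H_2^m$ is a map of models whose target has no
nonzero multiplicative subquotient over $\cO$. Filtering as before, we see
that it is an isomorphism over $\cO$, and therefore over $S$.
\end{proof}

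The next lemma is the argument of Tate \cite[Proposition 12]{Ta} and Raynaud
\cite[Proposition 2.3.1]{Ra}.

\begin{lem} \label{lem:tate}
Let $R$ be a noetherian flat $\cO_K$-algebra with reduced special fiber, $G$ a
$p$-divisible group over $R[\frac1p]$, and $G_n$ a model of $G[p^n]$ for each
$n$. If the closure of $G[p^a]$ in $G_n$ is flat for all $a\leq n$, then $G$
extends to $R$.
\end{lem}

\begin{proof}
Over the strict henselization of $R_\fp$ with $\fp\in\Sigma_R$, a model $H$ is
determined by the subgroup $(H^m)_\eta$ of its generic fiber. Indeed, if two
models $H_1,H_2$ give the same subgroup, then the closure $H_3$ of the
diagonal in $H_1\times H_2$ has $H_3^m\cong H_i^m$, so $H_3\cong H_i$ by Lemma
\ref{lem:local}. By Lemma \ref{lem:hom}, each $G[p^a]$ thus has only finitely
many models over $R$.

The closures of $G[p^a]$ in the various $G_n$ now give an inverse system,
indexed by $a$, of nonempty finite sets of isomorphism classes of models.
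Hence there are models $E_a$ of $G[p^a]$ with closed immersions
$E_a\subset E_{a+1}$. Multiplication by $p$ gives maps
$E_{a+2}/E_{a+1}\to E_{a+1}/E_a$ of models of $G[p]$. By finiteness, these are
isomorphisms for all $a\geq a_0$, for some $a_0$. The groups
$E_{a_0+n}/E_{a_0}$ then form a $p$-divisible group with generic fiber
$G/G[p^{a_0}]\cong G$.
\end{proof}

Until the end of the proof of Proposition \ref{prop:flat}, let $R$ be a
complete noetherian local flat $\cO_K$-algebra such that $D=R/\varpi$ is a
normal domain. Then $R$ is a domain. Let $Z\subset\Spec D$ be a nonempty
closed subset of codimension $\geq3$ containing the singular locus, and put
\[
U=\Spec D\setminus Z,\qquad X=\Spec R\setminus Z.
\]
For an $R$-algebra $B$, let $U_B$ be the preimage of $U$ in $\Spec B/\varpi$.
We consider local perfectoid rings $B$ with a local map $R\to B$ satisfying
the following conditions.
\begin{itemize}
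\item[(B1)] Every system of parameters of $R$ is a regular sequence on $B$.
\item[(B2)] Every finite \'etale cover of $U$ has a section over $U_B$.
\item[(B3)] Frobenius fixes no nonzero element of $H^2(U_B,\cO_{U_B})$.
\end{itemize}

\begin{lem} \label{lem:plus}
If $Z$ has codimension $\geq4$ in $\Spec D$, then $B=\widehat{R^+}$ satisfies
\emph{(B1)--(B3)}.
\end{lem}

\begin{proof}
Condition (B1) is Theorem \ref{thm:bhatt}. It gives
$H^2(U_B,\cO_{U_B})=H^3_Z(B/\varpi)=0$, hence (B3). For (B2) we use the local
Lefschetz method of \cite{SGA2}.

Let $\cA_1$ be a nonzero finite \'etale $\cO_U$-algebra, and let $\cA_n$ be
its lift to $X\otimes_RR/\varpi^n$. Since $U$ is regular and $Z$ has
codimension $\geq3$, Grothendieck's finiteness theorem
\cite[VIII, Corollaire 2.3]{SGA2} shows that $H^0(U,\cA_1)$ and
$H^1(U,\cA_1)$ are finite $D$-modules. The sequences
$0\to\cA_1\xrightarrow{\varpi^n}\cA_{n+1}\to\cA_n\to0$ give boundary maps
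$\delta_n:H^0(\cA_n)\to H^1(\cA_1)$ with $\delta_{n+1}(\varpi x)=\delta_n(x)$.
Their images increase with $n$, so they are constant for $n\geq c$, for some
$c$. For $n>c$, any section of $\cA_n$ therefore lifts to $\cA_{n+1}$ after
being changed by an element of $\varpi^{n-c}H^0(\cA_c)$. It follows that
$R'=\varprojlim H^0(\cA_n)$ and $H^0(\cA_{c+1})$ have the same image $D'$ in
$H^0(\cA_1)$.

The ring $R'$ is $\varpi$-torsion free and $\varpi$-adically separated, with
$R'/\varpi=D'$. So it is finite over $R$, and $R\to R'$ is injective because
$D\to D'$ is. As $U$ is quasi-affine, $\cA_{c+1}$ is generated by global
sections, so $D'$ restricts to $\cA_1$ on $U$. Any $R$-algebra map $R'\to R^+$
now gives the required section.
\end{proof}

Fix $B$ satisfying (B1)--(B3), and let $\fS=W(B^\flat)$. Cohomology groups
below are taken on $U_B$. By (B1) we have $H^i_Z(B)=0$ for $i\leq3$, so
\begin{equation} \label{eq:O}
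H^0(\cO_{U_B})=B/\varpi,\qquad H^1(\cO_{U_B})=0.
\end{equation}
Also $\pd_\fS(B/\varpi)\leq2$, as $B/\varpi$ is the quotient of $\fS$ by a
regular sequence of length $2$.

Let $H$ be a finite flat group over $X$, killed by $p^n$. If $g\in B$ defines
a principal open subset of $\Spec B/\varpi$ contained in $U_B$, then the
$p$-adic completion $B_g$ of $B[\frac1g]$ is $p$-torsion free and perfectoid,
and $\Spec B_g$ maps to $X$. The module $\fM^*(H_{B_g})$ is $\xi$-torsion free
and $\xi$-adically complete, because it has projective dimension $\leq1$ and
$p,\xi$ is a regular sequence. Moreover, $W(B_g^\flat)/(p^n,\xi^m)$ is a
localization of $\fS/(p^n,\xi^m)$. By base change, the modules
$\fM^*(H_{B_g})/\xi^m$ thus form a quasi-coherent sheaf on the open subscheme
of $\Spec\fS/(p^n,\xi^m)$ with underlying space $U_B$. Let $\cM(H)$ be the
inverse limit of these sheaves, which is also their derived limit. It is a
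sheaf of $\fS$-modules with operators $F$ and $V$, with sections
$\fM^*(H_{B_g})$ on the above open subsets. The contravariant functor $\cM$ is
exact.

\begin{lem} \label{lem:global}
If $H$ is a finite flat group over $R$, then $H^0(\cM(H))=\fM^*(H_B)$,
$H^1(\cM(H))=0$, and $H^2(\cM(H))$ is $\xi$-torsion free.
\end{lem}

\begin{proof}
Put $M=\fM^*(H_B)$. Then $M/\xi^m$ has a two-term resolution by finite
projective modules over $\fS/\xi^m$, which is a successive extension of copies
of $B$. So its local cohomology along the complement of $U_B$ vanishes in
degrees $\leq2$. Hence $H^0(\cM(H)/\xi^m)=M/\xi^m$ and $H^1(\cM(H)/\xi^m)=0$.
Passing to the limit gives the first two assertions, and the case $m=1$ gives
the third.
\end{proof}

\begin{lem} \label{lem:coker}
A map of models $\alpha:H_1\to H_2$ over $X$ induces an exact sequence
\[
0\to\cM(H_2)\to\cM(H_1)\to\cO_{U_B}^r\to0
\]
compatible with Frobenius, where Frobenius on $\cO_{U_B}$ is the $p$-th power
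map.
\end{lem}

\begin{proof}
Consider first $\iota$ over the perfectoid valuation ring
$\Lambda=\bZ_p[\zeta_{p^\infty}]^\wedge$. The modules $\fM^*(\bZ/p)$ and
$\fM^*(\mu_p)$ are free of rank $1$ over $\Lambda^\flat$. Looking at the
closed fiber, $F$ is bijective on the first and $V$ is bijective on the
second. So $\fM^*(\iota)$ is multiplication by some $t\neq0$ with
$(t^p)=(\xi t)$. Its cokernel is $\Lambda^\flat/t=\Lambda/(\zeta_p-1)$, with
bijective linearized Frobenius.

Now work over $B_g$ as above. The diagram in Lemma \ref{lem:local} spreads out
to an \'etale neighborhood in $X$ of each point of $U$. In particular,
$L=\ker(\alpha|_U)$ is finite \'etale over the connected scheme $U$, locally
isomorphic to $(\bZ/p)^r$. By Andr\'e's flatness lemma
\cite[Theorem 7.14]{BS}, every perfectoid ring has a $p$-completely faithfully
flat perfectoid cover in which all monic polynomials have roots. So there is a
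$p$-completely faithfully flat perfectoid $B_g$-algebra $B'$ over which the
diagram exists, and which is a $\Lambda$-algebra compatibly with $\zeta_p$. By
the first paragraph, $\fM^*(\alpha_{B'})$ is injective, and its cokernel $Q'$
is free of rank $r$ over $B'/\varpi$ with bijective linearized Frobenius.

The map $W(B_g^\flat)\to W(B'^\flat)$ is faithfully flat modulo each
$(p^n,\xi^m)$. Hence $\fM^*(H_{i,B_g})$ injects into $\fM^*(H_{i,B'})$, and
$\fM^*(\alpha_{B_g})$ is injective. For its cokernel $Q$ we have
$Q/\xi^2\subset Q'$, so $\xi Q=\xi^2Q$, and $\xi Q=0$ by Nakayama's lemma. By
flat descent, the cokernel $\mathcal Q$ of $\cM(\alpha)$ is a vector bundle on
$U_B$ with bijective linearized Frobenius.

It remains to find a global basis of $\mathcal Q$ fixed by Frobenius. The
fixed sections are represented by an \'etale $U_B$-scheme, so we may restrict
to the perfect scheme $(U_B)_{\mathrm{red}}$. There $\mathcal Q$ becomes
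$\fM^*(L)$, by base change and exactness. By (B2), the pullback of $L$ to
$U_B$ is $(\bZ/p)^r$, and $\fM^*((\bZ/p)^r)$ has such a basis.
\end{proof}

\begin{prop} \label{prop:flat}
Suppose that some $B$ satisfies \emph{(B1)--(B3)}. Let $G$ be a $p$-divisible
group over $R[\frac1p]$, and let $G_n$ be a model of $G[p^n]$ over $R$ for
each $n$. Then the closure of $G[p^a]$ in $G_n$ is flat for all $a\leq n$.
\end{prop}

\begin{proof}
\textit{Step 1.} Call a cohomology class \textit{special} if it is fixed by
Frobenius and killed by $\xi$. Let $H$ be any model of some $G[p^b]$ over $X$.
We claim that:
\begin{itemize}
\item[(i)] $H^1(\cM(H))$ is generated over $\fS$ by special classes;
\item[(ii)] $H^2(\cM(H))$ contains no nonzero special class;
\item[(iii)] if $H^1(\cM(H))=0$, then $\pd H^0(\cM(H))\leq2$.
\end{itemize}
By Corollary \ref{cor:closure}, the closure $H^+$ of the diagonal in
$H\times G_b|_X$ is a model over $X$. Lemma \ref{lem:coker} gives exact
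sequences
\begin{gather*}
0\to\cM(G_b)\to\cM(H^+)\to\cO_{U_B}^r\to0,\\
0\to\cM(H)\to\cM(H^+)\to\cO_{U_B}^s\to0.
\end{gather*}
Apply \eqref{eq:O}, (B3) and Lemma \ref{lem:global} to the first sequence. We
find that $\pd H^0(\cM(H^+))\leq2$, that $H^1(\cM(H^+))=0$, and that
$H^2(\cM(H^+))$ has no nonzero special class. The second sequence then gives
an injection $H^2(\cM(H))\hookrightarrow H^2(\cM(H^+))$ and an exact sequence
\[
0\to H^0(\cM(H))\to H^0(\cM(H^+))\to(B/\varpi)^s\to H^1(\cM(H))\to0.
\]
The three claims follow.

\textit{Step 2.} Fix $n$. For $0\leq a\leq n$, let $H_a$ be the closure of
$G[p^a]$ in $G_n|_X$. It is flat by Corollary \ref{cor:closure}. Put
$H'_a=(G_n|_X)/H_a$. Multiplication by $p^a$ induces a map
$H'_a\to H_{n-a}$ of models of $G[p^{n-a}]$. So we have exact sequences
\begin{gather}
0\to\cM(H'_a)\to\cM(G_n)\to\cM(H_a)\to0, \label{eq:A}\\
0\to\cM(H_{n-a})\to\cM(H'_a)\to\cO_{U_B}^{r_a}\to0. \label{eq:B}
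\end{gather}
By \eqref{eq:A} and Lemma \ref{lem:global}, $H^1(\cM(H_a))$ injects into
$H^2(\cM(H'_a))$. It therefore vanishes for all $a$, by (i) and (ii). Then
$H^1(\cM(H'_a))=0$ by \eqref{eq:B}. Writing $M=\fM^*(G_{n,B})$,
$M_a=H^0(\cM(H_a))$ and $M'_a=H^0(\cM(H'_a))$, we obtain exact sequences
\begin{gather*}
0\to M'_a\to M\to M_a\to0,\\
0\to M_{n-a}\to M'_a\to(B/\varpi)^{r_a}\to0.
\end{gather*}
By (iii), $\pd M_a\leq2$. The first sequence gives $\pd M'_a\leq1$, and then
the second gives $\pd M_{n-a}\leq1$. Thus all $M_a$ and $M'_a$ are torsion
Kisin modules.

\textit{Step 3.} Let $\tilde H_a$ and $\tilde H'_a$ be the corresponding
finite flat groups over $B$. We have exact sequences
$0\to\tilde H_a\to G_{n,B}\to\tilde H'_a\to0$, and multiplication by $p^a$
factors as
\[
G_{n,B}\twoheadrightarrow\tilde H'_a\to\tilde H_{n-a}\hookrightarrow G_{n,B}.
\]
Let $h$ be the height of $G$. The generic fiber shows that the two middle
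groups have order at least $\rho=p^{h(n-a)}$. This holds for every $a$, and
the orders of $\tilde H_a$ and $\tilde H'_a$ have product $p^{hn}$. So both
middle groups have order exactly $\rho$.

Let $J=J(p^a:G_n\to G_n)\subset R$. On affine rings, the above factorization
consists of a surjection, a map between free modules of rank $\rho$, and a
split injection. Hence $JB$ is principal. Write $J=\varpi^cJ'$ with
$J'\not\subset\varpi R$. Then $J'B$ is principal too. Suppose $J'\neq R$. Then
$J'$ contains a power of $\varpi$ and a nonunit outside the prime ideal
$\varpi R$, and these form a regular sequence on $B$ by (B1). So $J'B=B$,
which is impossible as $R\to B$ is local. Thus $J$ is principal, and the
closure of $G[p^{n-a}]$ in $G_n$ is flat by Lemma \ref{lem:minors}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
By Lemma \ref{lem:tate}, it suffices to prove that the closure of $G[p^a]$ in
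$G_n$ is flat. This can be checked over the completed local ring of $R$ at
each prime containing $\varpi$. By excellence, the special fiber of this ring
is normal and regular in codimension $\leq3$. If it is regular, apply
Corollary \ref{cor:closure}. Otherwise, take $Z$ to be its singular locus, and
apply Lemma \ref{lem:plus} and Proposition \ref{prop:flat}.
\end{proof}

\section{Optimality of the Hypotheses} \label{sec:5}

Let $A=k[\![x_1,\ldots,x_d]\!]$ with maximal ideal $\fm$. Let
$0\neq f\in\fm$, and let $\tilde f\in\fS=W(k)[\![x_1,\ldots,x_d]\!]$ be a lift
without constant term. If $E$ is the minimal polynomial of $\varpi$ over
$W(k)$, then
\[
R_f=\cO_K[\![x_1,\ldots,x_d]\!]/(\varpi-\tilde f)=\fS/(E(\tilde f))
\]
is a regular local ring of dimension $d$, flat over $\cO_K$, with special
fiber $D=A/f$. We are in setting (b) of Section \ref{sec:2}, with
$\xi=E(\tilde f)\equiv f^e \bmod p$.

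Let $\mathcal C$ be the category of all $A$-modules $M$ equipped with linear
maps $F:\varphi^*M\to M$ and $V:M\to\varphi^*M$ whose two composites are
$f^e$. It is abelian, since $\varphi$ is flat. Call an object \textit{free} if
its underlying module is finite free. The free objects are the torsion Kisin
modules killed by $p$.

\begin{lem} \label{lem:translate}
Let $u:P_1\to P_0$ be a map of free objects such that $u[\frac1f]$ is
surjective and the image of $u$ is not free. Let $\alpha:H'\to H$ be the
corresponding map of finite flat groups. Then $\alpha_\eta$ is a closed
immersion, and the closure of its image is not flat.

If $u$ is part of a complex $P_2\to P_1\to P_0$ of free objects which is short
exact after inverting $f$, then the corresponding complex $H'\to H\to H''$ has
short exact generic fiber, and $R_f$ does not have the Raynaud property.
\end{lem}

\begin{proof}
The assertions on generic fibers can be checked at one point of the connected
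scheme $\Spec R_f[\frac1p]$. Choose $(\lambda_i)\in\bar k^d$ at which the
initial form of $f$ does not vanish. The resulting specialization maps $R_f$
to a discrete valuation ring of characteristic $0$, where the assertions
follow from Theorem \ref{thm:class} (b).

Suppose that the closure $\overline N$ of the image is flat. Then $u$ factors
as $P_1\to\fM^*(\overline N)\to P_0$. By Dieudonn\'e theory on the closed
fiber and Nakayama's lemma, the first map is surjective, and
$\fM^*(\overline N)$ is free of the same rank as $P_0$. The second map is then
injective, so the image of $u$ is free, a contradiction. The last assertion
follows from Lemma \ref{lem:isogeny}.
\end{proof}

To construct such complexes, consider \textit{factorizations}: pairs of linear
maps $X_1\rightleftarrows X_0$ of $A$-modules whose composites are $f^e$. An
object of $\mathcal C$ amounts to a factorization together with an isomorphism
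$\varphi^*X_0\cong X_1$. The two factorizations $A\rightleftarrows A$ given by
$(1,f^e)$ and $(f^e,1)$ corepresent the functors $X_1$ and $X_0$, so they are
projective. Call an object of $\mathcal C$ \textit{split} if its factorization
is a finite direct sum of copies of these two.

\begin{lem} \label{lem:split}
\begin{enumerate}
\item[(1)] Every object $M$ of $\mathcal C$ which is finite over $A$ is a
quotient of a split object.
\item[(2)] If $P$ is split and $M\to M''$ is a surjection in $\mathcal C$,
then every extension of $P$ by $M''$ is the pushout of an extension of $P$ by
$M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The factorization $\varphi^*M\rightleftarrows M$ is a quotient of a finite
sum $X_1\rightleftarrows X_0$ of the two basic ones. The modules $X_1$ and
$\varphi^*X_0$ are free of the same rank, and both surject onto $\varphi^*M$.
Since $A$ is local, they are isomorphic compatibly with these surjections.

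(2) The extension splits as a sequence of factorizations. So it is isomorphic
to $M''\oplus P$ with the maps $(F\oplus F)\circ\tau$ and
$\tau^{-1}\circ(V\oplus V)$, where
$\tau=\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ for a
linear map $\lambda:\varphi^*P\to\varphi^*M''$. Lift $\lambda$ to a map into
$\varphi^*M$.
\end{proof}

\begin{prop} \label{prop:two}
If $d=2$ and $f^e\in(x_1^p,x_2^p)$, then there is a complex as in Lemma
\ref{lem:translate}.
\end{prop}

\begin{proof}
The module $k$ with $F=V=0$ is an object of $\mathcal C$. By Lemma
\ref{lem:split} (1), and since $A$ has global dimension $2$, it has a
resolution $0\to P_2\to P_1\to P_0\to k\to0$ by free objects. The kernel of
$P_0\to k$ is not free.
\end{proof}

\begin{prop} \label{prop:four}
If $d=4$, $e=p-1$, and Frobenius fixes a nonzero class
$\gamma\in H^3_\fm(D)$, then there is a complex as in Lemma
\ref{lem:translate}.
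\end{prop}

\begin{proof}
Call a $D$-module $Q$ with a Frobenius-semilinear endomorphism a \textit{unit
module} if the linearization $\Phi:\varphi^*Q/f\to Q$ is bijective. Here
$\varphi^*$ is still taken over $A$, so $f^p$ kills $\varphi^*Q$. A unit
module is functorially an object of $\mathcal C$, with $F$ induced by $\Phi$
and
\[
V:Q\xrightarrow{\Phi^{-1}}\varphi^*Q/f\xrightarrow{f^{p-1}}\varphi^*Q.
\]

Let $(C^\bullet,\partial)$ be the \v{C}ech complex of the punctured spectrum
of $D$ for the cover given by the $x_i$. It is a complex of unit modules for
the $p$-th power map, and its terms have no local cohomology at $\fm$. Its
cohomology in degrees $0,1,2$ is $D$, $0$, $H^3_\fm(D)$. Represent $\gamma$ by
a cocycle $z\in C^2$, and write $z^p-z=\partial w$ with $w\in C^1$. Make
$\Theta=C^1\oplus Dv$ into a unit module by letting Frobenius send $v$ to
$v+w$. Then
\[
\Theta\to C^2,\qquad b+av\mapsto\partial b+az
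\]
is a map of unit modules. Let $Y$ be its kernel in $\mathcal C$. Projecting to
$\Theta/C^1=D$ gives an exact sequence in $\mathcal C$
\[
0\to C^0/D\to Y\to I\to0,
\]
where $I\subset D$ is the annihilator of $\gamma$. Since $\Theta/Y\subset C^2$
and $H^i_\fm(\Theta)=0$ for $i\leq2$, we have $H^i_\fm(Y)=0$ for $i\leq1$.

Choose a surjection $P_0\to I$ from a split object, with kernel $I'$. The
module $H^1_\fm(I)=D/I$ is nonzero, so $I'$ is not free. By Lemma
\ref{lem:split} (2), the extension $Y\times_IP_0$ of $P_0$ by $C^0/D$ lifts to
an extension $\tilde Y$ of $P_0$ by $C^0$. We have $H^i_\fm(\tilde Y)=0$ for
$i\leq3$. Let $T$ be the kernel of the surjection $\tilde Y\to Y$. Then
$H^i_\fm(T)=0$ for $i\leq2$, and there is an exact sequence
\[
0\to D\to T\to I'\to0.
\]
So $T$ is finite over $A$, of depth $\geq3$. Choose a surjection $P_1\to T$
from a split object. Its kernel $P_2$ is free by the Auslander--Buchsbaum
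formula. The complex $P_2\to P_1\to P_0$ has cohomology $0$, $D$, $I$, all
killed by $f$, and the image of its second map is $I'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Apply Proposition \ref{prop:two} to $f=x_1^{p+1}+x_2^{p+1}$.

(2) Put $m=p^2+1$, $x=x_1x_2x_3x_4$, and
\[
f=x+x_1^m+x_2^m+x_3^m+x_4^m.
\]
Modulo a prime of $A$ containing the partial derivatives of $f$, we have
$mx_i^m=-x$ for all $i$. Thus $x^4(1-m^4x^{m-4})=0$, so $x=0$ and all $x_i=0$.
Hence $D$ is a three-dimensional hypersurface with an isolated singularity. It
is normal, and regular in codimension $\leq2$.

Identify $H^3_\fm(D)$ with the $f$-torsion in $H^4_\fm(A)$. Its Frobenius is
then $f^{p-1}$ times that of $H^4_\fm(A)$. Since $f^{p-1}\equiv x^{p-1}$
modulo $(x_1^p,\ldots,x_4^p)$, the class of $1/x$ is fixed, and Proposition
\ref{prop:four} applies.

(3) Proposition \ref{prop:two} with $f=x_1$ gives a complex
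$H'\xrightarrow{\alpha}H\to H''$ over $\cO_K[\![y]\!]$ of finite flat groups
killed by $p$, with short exact generic fiber. By Lemma \ref{lem:minors},
$J(\alpha)$ is not principal. So for some $c$ and $N$,
\begin{equation} \label{eq:J}
J(\alpha)=\varpi^cJ',\qquad(\varpi^N,y^N)\subset J'\subset(\varpi,y).
\end{equation}
A complex with these properties is a solution of finitely many polynomial
equations over $\cO_K[y]$. By Artin approximation \cite[Theorem 1.10]{Ar},
one exists over an \'etale $\cO_K[y]$-algebra $S$ with $S/(\varpi,y)=k$. After
localizing $S$, we may assume that $H$ embeds in a $p$-divisible group and
that the smooth affine curve $\Spec S/\varpi$ is connected.

Choose $g\in(\varpi,y)S$ whose reduction has a pole of sufficiently large
order at each point at infinity of this curve, and put $s=y+g^p$. Modulo
$\varpi$ we have $ds=dy$, and $s$ has a pole at each point at infinity. So the
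$p$-adic completion $\widehat S$ is finite \'etale over
$\cO_K\langle s\rangle$.

Now let $R$ be as in the statement. Choose $\sigma\in R$ which is a nonunit
and a nonzerodivisor modulo $\varpi$, and map $\cO_K\langle s\rangle$ to $R$
by $s\mapsto\sigma$. The ring
$R_1=R\otimes_{\cO_K\langle s\rangle}\widehat S$ is finite \'etale over $R$,
and $R_1/(\varpi,y)=R/(\varpi,\sigma)\neq0$. Localize $R_1$ at a prime
containing $(\varpi,y)$. By \eqref{eq:J}, $J'$ generates there a proper ideal
containing powers of $\varpi$ and $\sigma$, which is therefore not principal.
By Lemmas \ref{lem:minors} and \ref{lem:isogeny}, we get a $p$-divisible group
$G_1$ over $R_1[\frac1p]$ which does not extend to $R_1$, although all
$G_1[p^n]$ have models.

Let $G$ be the Weil restriction of $G_1$ to $R[\frac1p]$. The Weil
restrictions of the models are models of the $G[p^n]$. The pullback of $G$ to
$R_1[\frac1p]$ has $G_1$ as a direct factor. If $G$ extended to $R$, the
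corresponding idempotent would extend by Lemma \ref{lem:hom}, and $G_1$ would
extend to $R_1$. So $G$ does not extend.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
The condition is necessary by Proposition \ref{prop:four}. Suppose that it
holds. As $k$ is algebraically closed, $\zeta_p\in K$. Take $Z=\{\fm\}$ in
Section \ref{sec:4}, and let $B$ be the $p$-adic completion of
\[
\bigcup_n W(k)[\![x_1^{1/p^n},\ldots,x_4^{1/p^n}]\!]/(E(\tilde f)).
\]
This ring is local, perfectoid (cf.\ \cite[Theorem 3.10]{BS}), and faithfully
flat over $R$, so (B1) holds. Since $D$ is a strictly henselian complete
intersection of dimension $3$, its punctured spectrum $U$ is simply connected
\cite[X, Th\'eor\`eme 3.4]{SGA2}. This gives (B2). The schemes $U$ and $U_B$
have the same perfection, and the fixed elements of an endomorphism are
unchanged on passing to the direct limit along it. So $H^2(U_B,\cO_{U_B})$ and
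$H^2(U,\cO_U)=H^3_\fm(D)$ have the same Frobenius-fixed elements, which gives
(B3). Proposition \ref{prop:flat} and Lemma \ref{lem:tate} show that $R$ has
the Raynaud property.

Finally, let $f$ be a quartic form defining a smooth surface $Y$. Then
$H^3_\fm(D)=\bigoplus_{n\leq0}H^2(Y,\cO_Y(n))$, and Frobenius multiplies
degrees by $p$. So fixed elements lie in the line $H^2(Y,\cO_Y)$. There is a
nonzero one exactly when Frobenius is nonzero on this line, that is, when $Y$
is ordinary.
\end{proof}

We close by showing that Theorem \ref{thm:main} cannot be obtained from a
purity theorem.

\begin{ex} \label{ex:purity}
Let $e\leq p-1$, $d\geq5$, and $f=x_1^{p+1}+\cdots+x_d^{p+1}$. Then $D$ has an
isolated singularity, so $R_f$ has the Raynaud property by Theorem
\ref{thm:main}. On the other hand, $k$ with $F=V=0$ is an object of
$\mathcal C$. Choose a presentation $P_1\to P_0\to k\to0$ by split objects. By
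Lemma \ref{lem:translate}, it yields a finite flat group $H$ and a subgroup of
$H_\eta$ whose closure is not flat. By Corollary \ref{cor:closure}, this
closure is flat away from the closed point. Lemma \ref{lem:isogeny} (1) then
gives a $p$-divisible group on the punctured spectrum of $R_f$ which does not
extend to $R_f$.
\end{ex}

\begin{thebibliography}{BBM82}

\bibitem[ALB23]{ALB} J.~Ansch\"utz and A.-C.~Le Bras, \emph{Prismatic
Dieudonn\'e theory}, Forum Math. Pi \textbf{11} (2023).

\bibitem[Art69]{Ar} M.~Artin, \emph{Algebraic approximation of structures over
complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem[BBM82]{BBM} P.~Berthelot, L.~Breen and W.~Messing, \emph{Th\'eorie de
Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem[Bha20]{Bh} B.~Bhatt, \emph{Cohen--Macaulayness of absolute integral
closures}, arXiv:2008.08070.

\bibitem[BS22]{BS} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic
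cohomology}, Ann. of Math. \textbf{196} (2022).

\bibitem[\v{C}S24]{CS} K.~\v{C}esnavi\v{c}ius and P.~Scholze, \emph{Purity for
flat cohomology}, Ann. of Math. \textbf{199} (2024).

\bibitem[GV21]{GV} O.~Gabber and A.~Vasiu, \emph{Purity for Barsotti--Tate
groups in some mixed characteristic situations}, Algebr. Geom. \textbf{8}
(2021); arXiv:1809.05141.

\bibitem[Hen20]{He} T.~Henkel, \emph{A note on Dieudonn\'e theory over
perfectoid rings}, arXiv:2002.09379.

\bibitem[Lau14]{La1} E.~Lau, \emph{Relations between Dieudonn\'e displays and
crystalline Dieudonn\'e theory}, Algebra Number Theory \textbf{8} (2014).

\bibitem[Lau18]{La2} E.~Lau, \emph{Dieudonn\'e theory over semiperfect rings
and perfectoid rings}, Compos. Math. \textbf{154} (2018).

\bibitem[Lau19]{La3} E.~Lau, \emph{Displayed equations for Galois
representations}, Nagoya Math. J. \textbf{235} (2019); arXiv:1012.4436.

\bibitem[Moo18]{Mo} Y.~S.~Moon, \emph{Extending $p$-divisible groups and
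Barsotti-Tate deformation ring in the relative case}, arXiv:1808.01580.

\bibitem[Ray74]{Ra} M.~Raynaud, \emph{Sch\'emas en groupes de type
$(p,\ldots,p)$}, Bull. Soc. Math. France \textbf{102} (1974).

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland,
1968.

\bibitem[Tat67]{Ta} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local
Fields (Driebergen, 1966), Springer, 1967.

\bibitem[VZ10]{VZ} A.~Vasiu and T.~Zink, \emph{Purity results for
$p$-divisible groups and abelian schemes over regular bases of mixed
characteristic}, Doc. Math. \textbf{15} (2010).

\end{thebibliography}

\end{document}
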